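\documentclass[12pt]{amsart}
\usepackage{amssymb}
\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Hilb}{(\C^2)^{[n]}}
\newcommand{\blam}{{\bar\lambda}}

\begin{document}
\title[Jack characters and Hilbert schemes]
{Sharp Bounds for Jack Characters and the Cup Product on
Hilbert Schemes of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jack polynomials, Hilbert scheme, character bounds}
\subjclass{Primary 05E05, 14C05}
\maketitle

\section{Introduction}

Nakajima \cite{Na} proved that the Jack polynomials $J_\lambda$ are the
classes of fixed points in Hilbert schemes of points on a surface, while
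the power sums $p_\mu$ are the classes produced by the Heisenberg
algebra. The equivariant cup product is diagonal in the first basis
\cite{Va,LQW}. The product of Heisenberg classes is therefore governed by
the transition matrix between the two bases. Its entries are called
\emph{Jack characters}. For partitions $\lambda,\mu$ of $n$ we normalize
them as
\begin{equation}\label{eq:chi}
 \chi^\lambda(\mu)=
 \frac{\langle u_\lambda,p_\mu\rangle}{\langle u_{(n)},p_\mu\rangle},
 \qquad u_\lambda=\frac{J_\lambda}{\|J_\lambda\|},
 \qquad d_\lambda=\chi^\lambda(1^n).
\end{equation}
When the Jack parameter $\alpha$ is $1$, these are the irreducible
characters of the symmetric group and their degrees. When $\alpha=2$, the
quotients $\chi^\lambda/d_\lambda$ are the spherical functions on the set
of perfect matchings of $2n$ points.

In this paper we determine how large a Jack character can be. Let
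$m_k(\mu)$ be the number of parts of $\mu$ equal to $k$, and put
\begin{equation}\label{eq:B}
 B(\mu)=\max_{k:\,m_k(\mu)\ge1}\frac{\log m_k(\mu)}{k\log n}\in[0,1].
\end{equation}
For every real $\alpha>1$ and all large $n$ we prove
\begin{equation}\label{eq:main}
 |\chi^\lambda(\mu)|\le d_\lambda^{\,B(\mu)+C/\log n}
 \qquad\text{for all $\lambda$ and all $\mu$,}
\end{equation}
where $C$ depends only on $\alpha$. If $B(\mu)$ is bounded away from $0$,
some nontrivial $\lambda$ attains this exponent up to $O(1/\log n)$
(Theorem~\ref{thm:main}). Parameters $\alpha<1$ reduce to this case by
duality.

For $\alpha=1$, estimates of this kind are a basic tool in the study of
random walks, word maps and branched coverings. After work of Fomin and
Lulov \cite{FL}, Liebeck and Shalev \cite{LiS}, and M\"uller and
Schlage-Puchta \cite{MSP}, a bound valid for all $\lambda$ and $\mu$ was
obtained by Larsen and Shalev \cite{LS}. Their exponent is $E(\mu)+o(1)$
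for a certain $E(\mu)\ge B(\mu)$, and a close relative of $B(\mu)$ also
occurs in their paper. Refinements are given in \cite{TT,OTT}. For
$\alpha\ne1$, the asymptotic results known to us, such as \cite{KOO,DF},
keep the parts of $\mu$ greater than $1$ fixed as $n$ grows. One obstacle
to a uniform bound is that the Murnaghan--Nakayama rule fails:
multiplication by $p_k$ no longer adds only border strips.

We give two applications. The first concerns the structure constants
$c_{\mu\nu}^\rho$ of the equivariant cohomology ring of the Hilbert scheme
of the plane. Goulden and Jackson \cite{GJ} conjectured that they are
polynomials in $\alpha-1$ with nonnegative integer coefficients.
Polynomiality and integrality are known \cite{DF,BD}, and so is
positivity after summing over all $\nu$ of a given length \cite{CD}; see
\cite{Mo} for a recent account. We find the asymptotic value of an
individual constant $c_{\mu\nu}^\rho$, and show that it is positive, when
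$B(\mu)+B(\nu)+B(\rho)\le1-C/\log n$ (Theorem~\ref{thm:cup}). This is a
statement about values at a fixed $\alpha$, and it does not prove the
conjecture. The second application is the $L^2$ mixing time of the random
walk on perfect matchings with steps of type $\mu$, for every $\mu$ with
$m_1(\mu)=o(n)$ (Corollary~\ref{cor:walk}).

The proof runs as follows. We cut the diagram of $\lambda$ into rows and
columns, counting a column of length $b$ as having size $b/\alpha$ and
always removing the larger of the first row and the first column. Each
removal inverts the Pieri rule. An exact inversion is due to Lassalle and
Schlosser \cite{LaS}. We need only the size of the coefficients, which we
obtain from the norm of a vertex operator on the Fock space
(Proposition~\ref{prop:row}). The result is an expansion of $u_\lambda$
into products of one-row and one-column Jack polynomials with small total
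weight (Proposition~\ref{prop:expand}). The pairing of such a product
with $p_\mu$ has an explicit generating function, and evaluating it at a
suitable point gives \eqref{eq:main}. The idea of comparing $d_\lambda$
with a simpler ``virtual degree'' comes from \cite{LS}. Sliced hook
products and errors of order $1/\log n$ appear, for $\alpha=1$, in
\cite{TT}.

\section{Preliminaries}

This section fixes notation and states the known results that we use. The
letters $C$ and $c$ denote positive constants which depend only on
$\alpha$ and may change from line to line.

\subsection{Jack Polynomials}
Our reference is \cite[VI.6, VI.10]{Mac}. Let $\Lambda$ be the ring of
symmetric functions in $X=(x_1,x_2,\dots)$ with real coefficients. For
$\alpha>0$ it has the inner product
$\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}\prod_k(\alpha k)^{m_k}m_k!$,
where $m_k=m_k(\mu)$. We write $f^\perp$ for the adjoint of multiplication
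by $f$, so that $p_k^\perp=\alpha k\,\partial/\partial p_k$.

For a box $s\in\lambda$ with arm length $a$ and leg length $l$, put
\[
 \beta_\lambda(s)=\frac{\alpha a+l+1}{\alpha a+l+\alpha},
\]
and put $\beta_\lambda(s)=1$ for $s\notin\lambda$. The monic Jack
polynomials $P_\lambda$ form an orthogonal basis, and
$\|P_\lambda\|^{-2}=\prod_s\beta_\lambda(s)$. The dual basis is
$Q_\lambda=P_\lambda/\|P_\lambda\|^2$, and the integral form is
$J_\lambda=\prod_{s\in\lambda}(\alpha a+l+1)\,P_\lambda$. The coefficient
of $p_1^n$ in $J_\lambda$ is $1$. It follows that
\begin{equation}\label{eq:hook}
 d_\lambda=\frac{H_{(n)}}{H_\lambda},\qquad
 H_\lambda=\prod_{s\in\lambda}
 \frac{\sqrt{(\alpha a+l+1)(\alpha a+l+\alpha)}}{\alpha}.
\end{equation}

The functions $g_a=Q_{(a)}$ and $e_a=P_{(1^a)}$ are given by
\begin{equation}\label{eq:gen}
 \sum_a g_ax^a=\exp\sum_k\frac{p_kx^k}{\alpha k},\qquad
 \sum_a e_ax^a=\exp\sum_k\frac{(-1)^{k-1}p_kx^k}{k}.
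\end{equation}
Let $f[X\pm x]$ be the result of the substitution $p_k\mapsto p_k\pm x^k$
in $f$. Then $f[X+x]=\sum_a x^ag_a^\perp f$. In particular
$\langle g_n,p_\mu\rangle=1$, so the denominator in \eqref{eq:chi} is
$\|P_{(n)}\|$. For $\alpha\ge1$ we have
\begin{equation}\label{eq:Pn}
 1\le\|P_{(n)}\|^2=\prod_{a=0}^{n-1}\frac{\alpha(a+1)}{\alpha a+1}
 \le\alpha n.
\end{equation}

The Pieri rule states that
\[
 g_aP_\kappa=\sum_\nu\varphi_{\nu/\kappa}P_\nu,\qquad
 g_aQ_\kappa=\sum_\nu\psi_{\nu/\kappa}Q_\nu,
\]
where $\nu/\kappa$ runs over horizontal strips of size $a$. If
$\mathcal C$ is the union of the columns that meet $\nu/\kappa$, then
\begin{equation}\label{eq:pieri}
 \varphi_{\nu/\kappa}=\prod_{s\in\mathcal C}
   \frac{\beta_\nu(s)}{\beta_\kappa(s)},\qquad
 \psi_{\nu/\kappa}=\prod_{s\notin\mathcal C}
   \frac{\beta_\kappa(s)}{\beta_\nu(s)}.
\end{equation}
Thus $g_a^\perp u_\nu$ is a combination of the $u_\kappa$ with
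$\kappa\subset\nu$, and it vanishes if $a>\nu_1$.

Finally, the ring automorphism $p_k\mapsto(-1)^{k-1}\alpha p_k$ is an
isometry from the inner product with parameter $\alpha$ to the one with
parameter $1/\alpha$. It sends $u_\lambda$ to $u_{\lambda'}$ and $e_a$ to
$g_a$. We refer to it as \emph{duality}.

\subsection{Hilbert Schemes}\label{sub:hilb}
Write $J_\lambda=\sum_\mu\theta^\lambda_\mu p_\mu$. The matrix
$(\theta^\lambda_\mu)$ is invertible, so we may define numbers
$c_{\mu\nu}^\rho$ by
\begin{equation}\label{eq:c}
 \theta^\lambda_\mu\theta^\lambda_\nu
 =\sum_\rho c_{\mu\nu}^\rho\,\theta^\lambda_\rho
 \qquad\text{for all partitions $\lambda$ of $n$.}
\end{equation}
These are the constants of Goulden and Jackson.

They have the following geometric meaning \cite{Na,LQW}; we use the
normalization of \cite[\S2]{Mo}. The two-dimensional torus acts on the
Hilbert scheme $\Hilb$ with isolated fixed points $Z_\lambda$. Specialize
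the equivariant parameters to $(\alpha,-1)$. For a positive integer
$\alpha$, these are the weights of the circle action used in \cite{Na}.
The normalized Heisenberg class $\mathsf d_\mu$ restricts to
$\theta^\lambda_\mu$ at $Z_\lambda$. By localization,
\[
 \mathsf d_\mu\cup\mathsf d_\nu=\sum_\rho c_{\mu\nu}^\rho\,\mathsf d_\rho .
\]
Moreover, $d_\lambda^2$ is the ratio of the Euler classes of the tangent
spaces at $Z_{(n)}$ and $Z_\lambda$. The proofs below use only the
definition \eqref{eq:c}.

\section{Removal of a Row or a Column}

The aim of this section is to express $u_\lambda$ through smaller Jack
polynomials, with control on the coefficients. Here $\alpha$ is any
positive number.

\begin{Lemma}\label{lem:vertex}
There are at most $e^{3\sqrt r}$ partitions of size at most $r$. If
$f\in\Lambda$ has degree at most $r$, then
$\|f[X\pm1]\|\le e^{C\sqrt r}\|f\|$.
\end{Lemma}

\begin{proof}
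We may assume $r\ge1$. Put $q=e^{-1/\sqrt r}$ and
$F=\prod_k(1-q^k)^{-1}$. Then
\[
 \log F=\sum_k\frac{q^k}{k(1-q^k)}\le\frac{\pi^2}6\sqrt r .
\]
The number of partitions in question is at most $q^{-r}F$, which gives
the first assertion. For the second, the binomial theorem gives
\[
 \frac{\|(p_k\pm1)^m\|^2}{\|p_k^m\|^2}
 =\sum_i\binom mi\frac1{i!\,(\alpha k)^i}.
\]
Summing over all partitions $\mu$, we obtain
\[
 \sum_\mu q^{|\mu|}\frac{\|p_\mu[X\pm1]\|^2}{\|p_\mu\|^2}
 =\prod_k\frac1{1-q^k}\exp\frac{q^k}{\alpha k(1-q^k)}=F^{1+1/\alpha}.
\]
So the squared Hilbert--Schmidt norm of $f\mapsto f[X\pm1]$ in degrees
at most $r$ is bounded by $q^{-r}F^{1+1/\alpha}$.
\end{proof}

\begin{Proposition}\label{prop:row}
Let $\lambda$ be a partition of $n\ge1$. Let $\blam$ be obtained from it
by deleting the first row, and put $r=|\blam|$. There is an expansion
\begin{equation}\label{eq:row}
 u_\lambda=\sum_{\kappa\subset\blam}\gamma_\kappa\,
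 g_{n-|\kappa|}\,u_\kappa
\end{equation}
with the following properties.

\textup{(1)} $\sum_\kappa|\gamma_\kappa|\le Cn\,e^{C\sqrt r}$.

\textup{(2)} If $\alpha\ge1$, then
$\sum_\kappa|\gamma_\kappa|\le\|P_{(n)}\|\,e^{C\sqrt r}$.
\end{Proposition}

\begin{proof}
For $\rho\subset\blam$, the sequence $\rho^+=(n-|\rho|,\rho_1,\rho_2,\dots)$
is a partition. Let $\kappa\subset\blam$. The partitions $\nu$ of $n$ such
that $\nu/\kappa$ is a horizontal strip are exactly the $\rho^+$ such that
$\kappa/\rho$ is a horizontal strip.

A nonempty column of $\rho^+$ misses $\rho^+/\kappa$ if and only if it
meets $\kappa/\rho$. It consists of a box in the first row and a column
of $\rho$, whose arm and leg lengths are unchanged. Hence
\eqref{eq:pieri} gives
\begin{equation}\label{eq:tau}
 \psi_{\rho^+/\kappa}=\tau_{\kappa\rho}\,\varphi_{\kappa/\rho},\qquad
 \tau_{\kappa\rho}=\prod_j
 \frac{\alpha(n-|\rho|-j)+\rho_j'+\alpha}{\alpha(n-|\rho|-j)+\rho_j'+1},
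\end{equation}
where $j$ runs over the columns meeting $\kappa/\rho$.

Define matrices indexed by the subdiagrams of $\blam$ by
\[
 G_{\kappa\rho}=\varphi_{\kappa/\rho}\frac{\|P_\kappa\|}{\|P_\rho\|}
 =\langle u_\kappa[X+1],u_\rho\rangle,\qquad
 M_{\kappa\rho}=\tau_{\kappa\rho}G_{\kappa\rho}.
\]
Both entries are $0$ unless $\kappa/\rho$ is a horizontal strip, and both
matrices are unitriangular. The Pieri rule now reads
\[
 g_{n-|\kappa|}u_\kappa=\sum_\rho M_{\kappa\rho}\,\|P_\rho\|\,Q_{\rho^+}.
\]
Inverting it gives \eqref{eq:row}, with
\[
 \gamma_\kappa=N\,(M^{-1})_{\blam\kappa},\qquad
 N=\frac{\|P_\lambda\|}{\|P_\blam\|}=\gamma_\blam .
\]
The number $N^2$ is the product of $\beta_\lambda(s)^{-1}$ over the first
row. Thus $N\le1$ if $\alpha\le1$, and $N\le\|P_{(n)}\|\le\sqrt{\alpha n}$
if $\alpha\ge1$.

(1) For $a\ge1$ and $f\in\Lambda$, put
\[
 S_af=\sum_ix_i^a\,f[X-x_i]=\sum_jp_{a+j}f_j,
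 \qquad\text{where } f[X-x]=\sum_jx^jf_j .
\]
Adjoining one more variable to the first expression shows that
\begin{equation}\label{eq:comm}
 g_b^\perp S_a=\delta_{ab}+S_a\,g_b^\perp .
\end{equation}
Multiplication by $p_k$, with values in degree at most $n$, has norm at
most $\sqrt{\alpha n}$, as one sees in the basis of power sums. So if $f$
is homogeneous of degree at most $\min(r,n-a)$, Lemma~\ref{lem:vertex}
gives
\[
 \|S_af\|\le\sqrt{\alpha n}\,e^{C\sqrt r}\|f\|,\qquad
 \|g_b^\perp f\|\le e^{C\sqrt r}\|f\| .
\]
Fix $\kappa\subset\blam$ and put $a=n-|\kappa|$. If $\rho$ is strictly
contained in $\blam$, then $n-|\rho|>\lambda_1\ge\kappa_1$, and hence
$g_{n-|\rho|}^\perp u_\kappa=0$. Pairing \eqref{eq:row} with
$S_au_\kappa$ and using \eqref{eq:comm}, we therefore get
\[
 \langle u_\lambda,S_au_\kappa\rangle
 =\gamma_\kappa
 +N\langle u_\blam,S_a\,g_{\lambda_1}^\perp u_\kappa\rangle .
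\]
It follows that $|\gamma_\kappa|\le(1+N)\sqrt{\alpha n}\,e^{C\sqrt r}$.
There are at most $e^{3\sqrt r}$ choices of $\kappa$, and (1) follows.

(2) The case $r=0$ is clear, so let $r\ge1$. We measure a matrix by the
largest sum of absolute values in a row. The span of the $u_\kappa$ with
$\kappa\subset\blam$ is stable under $f\mapsto f[X+1]$, and $G$ is the
matrix of this map. Hence $G^{-1}$ is the matrix of $f\mapsto f[X-1]$. By
Lemma~\ref{lem:vertex}, there is a constant $C_0$ with
$\|G^{\pm1}\|\le e^{C_0\sqrt r}$.

If $n<8re^{2C_0\sqrt r}$, then (2) follows from (1) and \eqref{eq:Pn}.
Otherwise $\tau_{\kappa\rho}$ has at most $r$ factors, each between $1$
and $1+2/n$, so that $0\le\tau_{\kappa\rho}-1\le4r/n$. Then
$\|G^{-1}(M-G)\|\le1/2$, and hence $\|M^{-1}\|\le2e^{C_0\sqrt r}$. Since
$N\le\|P_{(n)}\|$, we obtain (2).
\end{proof}

Applying part (1) with parameter $1/\alpha$ and using duality, we obtain
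the version for columns.

\begin{Corollary}\label{cor:col}
Let $\hat\lambda$ be obtained from $\lambda$ by deleting the first
column, and put $r=|\hat\lambda|$. Then
\[
 u_\lambda=\sum_{\kappa\subset\hat\lambda}\gamma_\kappa\,
 e_{n-|\kappa|}\,u_\kappa
 \qquad\text{with}\quad\sum_\kappa|\gamma_\kappa|\le Cn\,e^{C\sqrt r}.
\]
\end{Corollary}

\section{Slices and the Virtual Degree}

In this section we iterate the two expansions and compare the total cost
with $d_\lambda$. From now on $\alpha>1$ and $n\ge2$.

Put $\lambda^{(0)}=\lambda$. If $\kappa=\lambda^{(j-1)}$ is not empty, its
first row is called the $j$th \emph{slice} when
$\kappa_1\ge\kappa_1'/\alpha$. Otherwise the $j$th slice is its first
column. Deleting the slice gives $\lambda^{(j)}$. Suppose that there are
$\ell$ slices. Let $b_j$ be the number of boxes in the $j$th one. Put
$w_j=1$ if it is a row and $w_j=\alpha$ if it is a column, and set
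\[
 y_j=\frac{b_j}{w_j}=\max\Bigl(\kappa_1,\frac{\kappa_1'}\alpha\Bigr),
 \qquad r_j=|\lambda^{(j)}|=b_{j+1}+\dots+b_\ell .
\]
Then $n\ge y_1\ge\dots\ge y_\ell\ge1$, and $y_j\le n/2$ for $j\ge2$. We
define the \emph{virtual degree} $V$ and the number $L$ by
\begin{equation}\label{eq:V}
 V=\prod_j\Bigl(\frac n{y_j}\Bigr)^{b_j}=n^L .
\end{equation}
A factor $e^{CL}$ equals $V^{C/\log n}$, and all our errors will be of
this size.

\begin{Lemma}\label{lem:sum}
\textup{(1)} $\sum_{j\ge1}\sqrt{r_j}\le CL$.

\textup{(2)} If the first slice is a column, then $\sqrt n\le CL$.

\textup{(3)} In all cases $\sqrt{n-\lambda_1}\le CL$.
\end{Lemma}

\begin{proof}
(1) Let $m$ be the number of $j$ with $y_j>n^{3/4}$. By \eqref{eq:V},
$\sum_{j>m}b_j\le4L$. For $j<\ell$, the diagram $\lambda^{(j)}$ has at
most $y_{j+1}$ columns and $\alpha y_{j+1}$ rows, so
$\sqrt{r_j}\le\sqrt\alpha\,b_{j+1}$. The terms with $j\ge m$ therefore
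contribute at most $4\sqrt\alpha L$.

Other terms occur only if $m\ge2$. Then $r_1\ge(m-1)n^{3/4}$, so they
contribute at most $(m-1)\sqrt n\le r_1n^{-1/4}$. This is at most $CL$,
because $V\ge2^{r_1}$.

(2) Here $n/y_1\ge\alpha$, so $V\ge\min(\alpha,2)^n$.

(3) Use (1) if the first slice is a row, and (2) otherwise.
\end{proof}

Put $f^{(j)}_a=g_a$ if the $j$th slice is a row, and $f^{(j)}_a=e_a$ if it
is a column. The next statement takes the place of the Jacobi--Trudi and
Giambelli formulas.

\begin{Proposition}\label{prop:expand}
We have
\[
 \frac{u_\lambda}{\|P_{(n)}\|}
 =\sum_{\mathbf a}\Gamma_{\mathbf a}\,
 f^{(1)}_{a_1}\cdots f^{(\ell)}_{a_\ell}
 \qquad\text{with}\quad\sum_{\mathbf a}|\Gamma_{\mathbf a}|\le e^{CL}.
\]
Here $\mathbf a=(a_1,\dots,a_\ell)$ runs over sequences of nonnegative
integers with sum $n$ such that $a_{j+1}+\dots+a_\ell\le r_j$ for all $j$.
\end{Proposition}

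\begin{proof}
We expand $\ell$ times, using Proposition~\ref{prop:row} when the $j$th
slice is a row and Corollary~\ref{cor:col} when it is a column. After $j$
steps, each term contains a factor $u_\kappa$ with
$\kappa\subset\lambda^{(j)}$. This gives the condition on $\mathbf a$. If
$\kappa$ is empty, we take the remaining $a_i$ to be $0$.

For $j\ge2$, the $j$th step is applied to partitions of size at most
$r_{j-1}$. It multiplies the sum of the absolute values of the
coefficients by at most $e^{C\sqrt{r_{j-1}}}$. The first step costs at
most $\|P_{(n)}\|e^{C\sqrt{r_1}}$ for a row, and at most $e^{C\sqrt n}$
for a column. Lemma~\ref{lem:sum} and \eqref{eq:Pn} finish the proof.
\end{proof}

\begin{Proposition}\label{prop:degree}
$V\le e^{CL}d_\lambda$.
\end{Proposition}

\begin{proof}
We may assume $\lambda\ne(n)$. Then $L\ge c$ by Lemma~\ref{lem:sum}(3), so
constant factors can be absorbed into $e^{CL}$.

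Deleting slices does not change the arm and leg lengths of the remaining
boxes. Consider a slice with $b$ boxes whose deletion leaves $r$ boxes.
If it is a row, its $i$th box has $a+1=b+1-i$ and $l\le r/i$. The factor
of this box in \eqref{eq:hook} is at most $1+l/(a+1)$ times its value at
$l=0$. If the slice is a column, then $l+1=b+1-i$ and $a\le r/i$, and the
factor is at most $1+\alpha a/(l+1)$ times its value at $a=0$. Moreover
\[
 \prod_{i=1}^b\Bigl(1+\frac{\alpha r}{i(b+1-i)}\Bigr)
 \le\prod_{i\ge1}\Bigl(1+\frac{\alpha r}{i^2}\Bigr)^2
 \le e^{2\pi\sqrt{\alpha r}} .
\]
Let $\sigma_j$ be the $j$th slice, regarded as the partition $(b_j)$ or
$(1^{b_j})$. By Lemma~\ref{lem:sum}(1) we conclude that
$H_\lambda\le e^{CL}\prod_jH_{\sigma_j}$.

Stirling's formula gives, with constants depending only on $\alpha$,
\[
 H_{(b)}\asymp b^{1/(2\alpha)}\Bigl(\frac be\Bigr)^b,\qquad
 H_{(1^b)}\asymp b^{\alpha/2}\Bigl(\frac b{\alpha e}\Bigr)^b .
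\]
Put $R_j=H_{\sigma_j}/(y_j/e)^{b_j}$ and $R=H_{(n)}/(n/e)^n$. For $j\ge2$
we have $b_j\le r_{j-1}$, so $R_j\le e^{C\sqrt{r_{j-1}}}$. If the first
slice is a row, then $R_1\le CR$. If it is a column, then
$R_1\le e^{C\sqrt n}R$. Using Lemma~\ref{lem:sum} again, we find
\[
 H_\lambda\le e^{CL}R\prod_j(y_j/e)^{b_j}=e^{CL}H_{(n)}/V .
\]
By \eqref{eq:hook}, this is the assertion.
\end{proof}

Proposition~\ref{prop:degree} says that $d_\lambda\ge V^{1-C/\log n}$.
Together with Lemma~\ref{lem:sum}(3), it shows that for all large $n$ and
all $\lambda$,
\begin{equation}\label{eq:dV}
 V\le d_\lambda^{\,1+C/\log n},\qquad
 d_\lambda\ge n^{c\sqrt{n-\lambda_1}} .
\end{equation}

\begin{Corollary}\label{cor:zeta}
There are constants $A$ and $c$ such that, for all large $n$ and all
$s\ge A/\log n$,
\[
 \sum_{\lambda\ne(n)}d_\lambda^{-s}\le n^{-cs}.
\]
\end{Corollary}

\begin{proof}
At most $e^{3\sqrt r}$ partitions have $n-\lambda_1=r$. By \eqref{eq:dV},
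the sum is at most $\sum_{r\ge1}e^{(3-cs\log n)\sqrt r}$. This is at most
$n^{-cs/2}$ once $s\log n$ exceeds a suitable constant.
\end{proof}

\section{The Character Bound}

We can now prove the main result.

\begin{Theorem}\label{thm:main}
Let $\alpha>1$.

\textup{(1)} There are $C$ and $n_0$, depending only on $\alpha$, such
that
\[
 |\chi^\lambda(\mu)|\le d_\lambda^{\,B(\mu)+C/\log n}
\]
for all $n\ge n_0$ and all partitions $\lambda$, $\mu$ of $n$.

\textup{(2)} For every $\varepsilon>0$ there are $C'$ and $n_0'$,
depending only on $\alpha$ and $\varepsilon$, with the following property.
If $n\ge n_0'$ and $B(\mu)\ge\varepsilon$, then some $\lambda\ne(n)$
satisfies
\[
 |\chi^\lambda(\mu)|\ge d_\lambda^{\,B(\mu)-C'/\log n}.
\]
\end{Theorem}

\begin{proof}
Write $B=B(\mu)$ and $m_k=m_k(\mu)$.

(1) By \eqref{eq:gen}, the number
$\langle f^{(1)}_{a_1}\cdots f^{(\ell)}_{a_\ell},p_\mu\rangle$ is the
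coefficient of $z^{\mathbf a}=z_1^{a_1}\cdots z_\ell^{a_\ell}$ in
\[
 \prod_k\Bigl(\sum_j\pm w_jz_j^k\Bigr)^{m_k},
\]
where the sign is $+$ for a row and $(-1)^{k-1}$ for a column. (The same
deformed power sums describe the boundary of the Jack graph \cite{KOO}.)
For positive numbers $z_j$, this coefficient is at most
\[
 z^{-\mathbf a}\prod_kW_k^{m_k},\qquad W_k=\sum_jw_jz_j^k,
\]
in absolute value. We choose
\[
 z_j=\Bigl(\frac{y_j}n\Bigr)^t,\qquad t=B+\frac1{\log n}.
\]
This sequence is nonincreasing. Hence every $\mathbf a$ in
Proposition~\ref{prop:expand} satisfies
\[
 z^{\mathbf a}
 =z_1^n\prod_{j<\ell}\Bigl(\frac{z_{j+1}}{z_j}\Bigr)^{a_{j+1}+\dots+a_\ell}
 \ge z_1^n\prod_{j<\ell}\Bigl(\frac{z_{j+1}}{z_j}\Bigr)^{r_j}
 =\prod_jz_j^{b_j}=V^{-t}.
\]
That proposition now gives
\begin{equation}\label{eq:almost}
 |\chi^\lambda(\mu)|\le e^{CL}\,V^t\prod_kW_k^{m_k}.
\end{equation}

It remains to bound the last product. If $kt\ge1$, then
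$W_k\le\sum_jw_jy_j/n=1$. Suppose that $kt=1-\delta$ with $\delta>0$. By
\eqref{eq:B} we have $m_k\le n^{kB}=e^{-k}n^{1-\delta}$. Also
\[
 \log W_k\le W_k-1
 =\sum_j\frac{b_j}n\Bigl(\Bigl(\frac n{y_j}\Bigr)^\delta-1\Bigr),
\]
and the right hand side is nonnegative. Therefore
\[
 m_k\log W_k\le e^{-k}\sum_jb_j\bigl(y_j^{-\delta}-n^{-\delta}\bigr).
\]
The function $y^{-\delta}-n^{-\delta}$ is convex in $\log y$. It is at
most $1$ at $y=1$ and vanishes at $y=n$. So it is at most
$\log(n/y)/\log n$ for $1\le y\le n$, and we get $m_k\log W_k\le e^{-k}L$.

Summing over $k$, we see that the product in \eqref{eq:almost} is at most
$e^L$. Thus $|\chi^\lambda(\mu)|\le V^{B+C/\log n}$, and (1) follows from
\eqref{eq:dV}.

(2) In this part the constants may depend on $\varepsilon$. Choose $k$
with $m_k=n^{kB}$. Since $m_k\le n$, we have $k\le1/\varepsilon$. Put
$f=p_kg_{n-k}$, so that $\langle f,p_\mu\rangle=\alpha km_k$. The relations
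$[p_k^\perp,p_k]=\alpha k$ and $p_k^\perp g_{n-k}=g_{n-2k}$, together with
\eqref{eq:Pn}, give
\[
 \|f\|^2=\alpha k\|g_{n-k}\|^2+\|g_{n-2k}\|^2\le C\|P_{(n)}\|^{-2}.
\]
By the Pieri rule, $f$ is a combination of the $u_\lambda$ with
$\lambda_1\ge n-k$. The Cauchy--Schwarz inequality yields
\[
 m_k^2\le C\sum_{\lambda_1\ge n-k}\chi^\lambda(\mu)^2 .
\]
The number of terms is bounded, so one of these $\lambda$ has
$|\chi^\lambda(\mu)|\ge cn^{kB}$. For large $n$ it is not $(n)$, because
$\chi^{(n)}=1$. By \eqref{eq:hook} we have
$H_\lambda\ge\alpha^{-k}H_{(\lambda_1)}$ and
$H_{(n)}\le n^kH_{(\lambda_1)}$, so $d_\lambda\le(\alpha n)^k$. Hence
$|\chi^\lambda(\mu)|\ge c\,d_\lambda^B$. The second inequality in
\eqref{eq:dV} allows us to move the constant into the exponent.
\end{proof}

\begin{Remark}
For $\alpha<1$, duality gives the same theorem with $(1^n)$ in place of
$(n)$ as the reference partition in \eqref{eq:chi}. The proof of (1) also
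applies to $\alpha=1$, where we may transpose $\lambda$ so that its first
slice is a row. We make no claim of novelty in that case.
\end{Remark}

\section{Cup Products}

We return to the structure constants of \S\ref{sub:hilb}. Put
\[
 h_\mu=\theta^{(n)}_\mu=\frac{\alpha^nn!}{\|p_\mu\|^2},\qquad
 h=\prod_{i=0}^{n-1}(1+i\alpha).
\]

\begin{Theorem}\label{thm:cup}
Let $\alpha>1$. There are positive constants $C$, $c$, $n_0$, depending
only on $\alpha$, with the following property. Let $\mu,\nu,\rho$ be
partitions of $n\ge n_0$, and suppose that
\[
 \eta=1-B(\mu)-B(\nu)-B(\rho)\ge\frac C{\log n}.
\]
Then
\[
 \Bigl|\frac h{h_\mu h_\nu}\,c_{\mu\nu}^\rho-1\Bigr|\le n^{-c\eta}.
\]
In particular $c_{\mu\nu}^\rho>0$.
\end{Theorem}

\begin{proof}
Since the $u_\lambda$ are orthonormal, the functions $\chi^\lambda$ form
an orthonormal basis with respect to the weights
$\|P_{(n)}\|^2/\|p_\rho\|^2=h_\rho/h$. Also
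$\theta^\lambda_\mu=h_\mu\chi^\lambda(\mu)/d_\lambda$. Solving
\eqref{eq:c} by orthogonality gives
\[
 c_{\mu\nu}^\rho=\frac{h_\mu h_\nu}h\sum_\lambda
 \frac{\chi^\lambda(\mu)\chi^\lambda(\nu)\chi^\lambda(\rho)}{d_\lambda}.
\]
The term $\lambda=(n)$ is $1$. Let $C_1$ be the constant in
Theorem~\ref{thm:main}(1), and take $C\ge\max(6C_1,2A)$. Then every other
term is at most $d_\lambda^{-\eta/2}$ in absolute value, and
Corollary~\ref{cor:zeta} applies.
\end{proof}

In geometric terms, the single fixed point $Z_{(n)}$ dominates the
localization formula in this range.

Now let $\alpha=2$. Two perfect matchings of $2n$ points are said to be in
position $\mu$ if their union has cycles of lengths
$2\mu_1,2\mu_2,\dots$. Consider the random walk which moves from a
matching to a uniformly chosen matching in position $\mu$ to it. The case
$\mu=(2,1^{n-2})$ was analyzed by Diaconis and Holmes \cite{DH}. By
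\cite[VII.2]{Mac}, the eigenvalues of the walk are
$\chi^\lambda(\mu)/d_\lambda$, with multiplicities $d_\lambda^2$. Start
from any matching, and take the density of the walk after $t$ steps with
respect to the uniform measure. Its squared $L^2$ distance from $1$ is
\[
 \Delta(\mu,t)=\sum_{\lambda\ne(n)}d_\lambda^{\,2-2t}\chi^\lambda(\mu)^{2t}.
\]

\begin{Corollary}\label{cor:walk}
Let $\mu^{(n)}$ be partitions of $n$ with $m_1(\mu^{(n)})=o(n)$. Let $t_n$
be positive integers such that $t_n\bigl(1-B(\mu^{(n)})\bigr)$ tends to a
finite limit $T$. Then $\Delta(\mu^{(n)},t_n)\to0$ if $T>1$, and
$\Delta(\mu^{(n)},t_n)\to\infty$ if $T<1$.
\end{Corollary}

\begin{proof}
The terms with $k\ge2$ in \eqref{eq:B} are at most $1/2$. So the
hypothesis on $m_1$ gives $(1-B)\log n\to\infty$, and hence
$t_n=o(\log n)$. By Theorem~\ref{thm:main}(1), each term of $\Delta$ is at
most $d_\lambda^{\,2-2T+o(1)}$, uniformly in $\lambda$. If $T>1$, we
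conclude by Corollary~\ref{cor:zeta}.

If $T<1$, then $B$ is bounded away from $0$ for large $n$, since
$t_n\ge1$. By Theorem~\ref{thm:main}(2), some term is at least
$d_\lambda^{\,2-2T+o(1)}$. This tends to infinity by \eqref{eq:dV}.
\end{proof}

The conjecture of Goulden and Jackson predicts that $c_{\mu\nu}^\rho\ge0$
for all $\alpha\ge1$. For each $\alpha>1$ and all large $n$,
Theorem~\ref{thm:cup} confirms this prediction for the triples with
$B(\mu)+B(\nu)+B(\rho)\le1-C/\log n$. Our method says nothing about the
other triples, or about the individual coefficients of $c_{\mu\nu}^\rho$ as
a polynomial in $\alpha-1$.

\end{document}
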